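# PIERCING NUMBERS IN HIGH DIMENSION

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathcal F$ be a finite family of nonempty convex sets in $\mathbf R^d$. Its *piercing number* $\tau(\mathcal F)$ is the least number of points that meet all of its members. The family has the *$(p,q)$-property* if it has at least $p$ members and among any $p$ of them some $q$ have a common point. Alon and Kleitman [AK] proved that for $p\ge q\ge d+1$ the piercing numbers of such families are bounded. Their maximum is the *Hadwiger–Debrunner number* $HD_d(p,q)$, and estimating it is a long-standing problem [BK, Problem 2.12].

Most work on this problem keeps the dimension fixed. It includes upper bounds through weak $\varepsilon$-nets [AK, KST], the planar case $3\le HD_2(4,3)\le 9$ [KGT, Mc], and lower bounds for $p\to\infty$ [BBZ, CGS, Ke]. For $q=d+1$ the best lower bound is Keller's $HD_d(p,d+1)\ge p^{d-o(1)}$. Growth with the dimension is known when $p$ is a large multiple of $q$: Matoušek's lower bound for weak nets [Ma1] then gives $e^{\Omega(\sqrt d)}$.

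We study the other end of the range, where $p-q$ is fixed. For $p=q$ one point suffices in every dimension, by Helly's theorem. Hadwiger and Debrunner [HD] showed that $p-q+1$ points suffice whenever $(d-1)p<d(q-1)$. Neither number depends on $d$.

**Dimension Problem.** *Is $HD_d(p,q)$ bounded by a function of $p-q$ alone, for all $p\ge q\ge d+1$?*

We know of no earlier lower bound that grows with $d$ while $p-q$ stays fixed. We prove that the answer is negative already for $p-q=2$. Our examples have a large *fractional piercing number* $\tau^*(\mathcal F)\le\tau(\mathcal F)$. This is the least total weight of a finite system of nonnegatively weighted points that gives weight at least one to each member. Set
$$h_k(d)\;:=\;HD_d(d+1+k,\;d+1),$$
and let $h_k^*(d)\le h_k(d)$ be the supremum of $\tau^*$ over the same families.

**Theorem 1.1.**

(a) *There is a constant $c>0$ such that $h_2(d)\ge h_2^*(d)\ge c\,d^{1/3}(\log d)^{-5/3}$ for all large $d$.*

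(b) *For each $k\ge 2$ and all $d\ge d_0(k)$ we have $h_k(d)\ge h_k^*(d)\ge d^{\,k/500}$.*

(c) *For all $k,d\ge1$ we have $h_k^*(d)\le 2(d+1+k)^{k+1}$.*

Thus the fractional numbers grow like $d^{\Theta(k)}$. We do not obtain a polynomial upper bound for $h_k(d)$ itself, and we do not decide whether $h_1(d)$ is bounded.

**Construction 1.2.** *(Random slabs)*
Let $K\ge2$ be an integer, and put $N=Kd$ and $w=1/K$. Choose independent standard Gaussian vectors $a_1,\dots,a_N$ in $\mathbf R^d$. The family $\mathcal F_K$ consists of the slabs
$$S_i\;:=\;\{\,x\in\mathbf R^d\;:\;|\langle a_i,x\rangle-1|\le w\,\},\qquad i=1,\dots,N.$$
If compact sets are wanted, one can intersect all slabs with a large cube without changing which subfamilies meet. ∎

Random slabs were introduced to this subject by Keller [Ke]. She verifies the $(p,q)$-property by hypergraph containers, for $p$ large in terms of $d$. In our range a subfamily of size $p$ has only $k+1$ more members than the dimension. We therefore pass to its Gale diagram, which consists of $p$ independent vectors in the fixed space $\mathbf R^{k+1}$. Some $d+1$ of the slabs meet as soon as $k$ of these vectors span a subspace that passes close to a certain direction. What must be shown is that this fails with probability small enough for a union bound over all $p$-element subfamilies.

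In Section 2 we bound the number of slabs through a point. Section 3 contains the passage to Gale diagrams. The case $k=2$ is then elementary and is treated in Section 4. For general $k$ we prove a second moment estimate in Section 5, and in Section 6 we turn it into a large deviation bound by means of entropy. Upper bounds and the case $k=1$ are discussed in Section 7.

In Sections 2–6 we fix $k\ge2$, write $p=d+1+k$, and let $d\to\infty$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and may change from line to line. Logarithms are natural.

## 2. Random slabs

Almost surely any $d$ of the vectors $a_i$ are linearly independent, and we assume this from now on.

**Lemma 2.1.** *Let $I$ be a set of $d+1$ indices. Suppose that $\lambda\in\mathbf R^I$ is nonzero and satisfies*
$$\sum_{i\in I}\lambda_ia_i=0\qquad\text{and}\qquad\Bigl|\sum_{i\in I}\lambda_i\Bigr|\;\le\;w\sum_{i\in I}|\lambda_i| .$$
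*Then the slabs $S_i$ with $i\in I$ have a common point.*

*Proof:* Put $r=\sum\lambda_i\big/\sum|\lambda_i|$ and $b_i=1-r\cdot\operatorname{sign}(\lambda_i)$. Then $|b_i-1|\le w$ and $\sum\lambda_ib_i=0$. The linear map $x\mapsto(\langle a_i,x\rangle)_{i\in I}$ has rank $d$, so its image is the hyperplane $\lambda^\perp$. A preimage of $b$ lies in all $d+1$ slabs. ∎

The next lemma is proved by the vertex count that Keller uses in fixed dimension [Ke].

**Lemma 2.2.** *If $K=K(d)\to\infty$, then with probability $1-o(1)$ every point lies in at most $3d\log K$ slabs. In that case*
$$\tau^*(\mathcal F_K)\;\ge\;\frac{K}{3\log K}.$$

*Proof:* A centered normal density of any variance is at most $1/(t\sqrt{2\pi e})$ at the point $t>0$. This is less than $1/2$ for $t\ge1/2$. Hence a fixed point $x$ lies in a random slab with probability at most $w$.

Put $m=\lceil 2d\log K\rceil$ and suppose that $d+m$ slabs meet. Their intersection is a polytope. A vertex of this polytope is the unique common point of $d$ boundary hyperplanes of distinct slabs, and it lies in $m$ further slabs. There are at most $2^d\binom Nd\le(2eK)^d$ choices for the $d$ hyperplanes. Given them, the probability that their common point lies in $m$ of the remaining slabs is at most
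$$\binom Nm w^m\;\le\;(ed/m)^m\;\le\;e^{-m}\;\le\;K^{-2d}$$
for large $K$. So $d+m$ slabs meet with probability at most $(2e/K)^d=o(1)$, and $d+m\le 3d\log K$.

For the last assertion, add the weights that a fractional piercing gives to the $Kd$ slabs. Each point is counted at most $3d\log K$ times. ∎

## 3. Gale diagrams

Fix a unit vector $y\in\mathbf R^{k+1}$. A sequence of vectors in $\mathbf R^{k+1}$ is called *$\varepsilon$-avoiding* for $y$ if the linear span of any $k$ of its terms has distance greater than $\varepsilon$ from $y$. We define
$$\varphi_k(p,\varepsilon)\;:=\;\Pr\bigl[\,(v_1,\dots,v_p)\text{ is $\varepsilon$-avoiding for }y\,\bigr],$$
where the $v_i$ are independent standard Gaussian vectors in $\mathbf R^{k+1}$. This number does not depend on $y$, and it is non-increasing in $\varepsilon$. Only the lines spanned by the $v_i$ matter. We may therefore replace the Gaussian by any rotation invariant distribution without an atom at the origin.

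**Theorem 3.1.** *Let $K=K(d)\le p^k$ tend to infinity, and put $\varepsilon=1/(40K^2\log^2p)$. Suppose that*
$$\varphi_k(p,\varepsilon)\;\le\;(4K)^{-p}\tag{3.1}$$
*for all large $d$. Then $h_k^*(d)\ge K/(3\log K)$ for all large $d$.*

The proof uses one estimate for Gaussian vectors. Put $L=\log^2p$ and $\eta=1/(20K)$. Recall that for $0<\delta\le1$ the unit sphere in $\mathbf R^{k+1}$ has a $\delta$-dense subset of size at most $(3/\delta)^{k+1}$.

**Lemma 3.2.** *For large $d$, with probability at least $1-(6\eta)^p$ we have*
$$\sum_{i=1}^p\|v_i\|\le Lp\qquad\text{and}\qquad\sum_{i=1}^p|\langle v_i,z\rangle|\ge\eta p\quad\text{for all unit vectors }z.\tag{3.2}$$

*Proof:* By Markov's inequality for $\exp(\sum\|v_i\|)$, the first condition fails with probability at most $(Ce^{-L})^p$. This is at most $\eta^p$, because $K\le p^k$.

Suppose that the first condition holds and the second fails. The sum in the second condition is then an $Lp$-Lipschitz function of $z$. So it is less than $2\eta p$ at some point of a fixed $(\eta/L)$-dense subset of the sphere. For fixed $z$ the vector $(\langle v_i,z\rangle)_i$ is standard Gaussian in $\mathbf R^p$. It lies in the $\ell_1$-ball of radius $2\eta p$ with probability at most
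$$(2\pi)^{-p/2}\,\frac{(4\eta p)^p}{p!}\;\le\;(5\eta)^p.$$
The total failure probability is at most $\eta^p+(3L/\eta)^{k+1}(5\eta)^p$. The factor $(3L/\eta)^{k+1}$ is bounded by a polynomial in $p$, and the lemma follows. ∎

*Proof of Theorem 3.1:* By Lemma 2.2 it is enough to show that $\mathcal F_K$ has the $(p,d+1)$-property with probability $1-o(1)$. Consider $p$ of the slabs, say $S_1,\dots,S_p$, and the space of dependencies
$$W\;:=\;\Bigl\{\,\lambda\in\mathbf R^p\;:\;\sum\lambda_ia_i=0\,\Bigr\}.$$
Call $W$ *good* if it contains a nonzero $\lambda$ with at least $k$ vanishing coordinates and with $|\sum\lambda_i|\le w\sum|\lambda_i|$. If $W$ is good, then $d+1$ of the $p$ slabs meet, by Lemma 2.1.

The space $W$ has dimension $k+1$, and its distribution is invariant under the orthogonal group of $\mathbf R^p$. There is only one such distribution on the Grassmannian. Hence $W$ is distributed like
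$$W'\;:=\;\bigl\{\,(\langle v_1,z\rangle,\dots,\langle v_p,z\rangle)\;:\;z\in\mathbf R^{k+1}\,\bigr\}.$$
This is the usual description of the Gale diagram of a Gaussian sample; cf. [BV].

Let $Y$ be a fixed $\varepsilon$-dense subset of the unit sphere with $|Y|\le(3/\varepsilon)^{k+1}$. Suppose that (3.2) holds and that $(v_1,\dots,v_p)$ is $\varepsilon$-avoiding for no $y\in Y$. We claim that $W'$ is good.

Write $\sum v_i=r u$ with $u$ a unit vector and $0\le r\le Lp$. Choose $y\in Y$ with $\|u-y\|\le\varepsilon$. Some $k$ of the $v_i$ span a subspace within distance $\varepsilon$ of $y$. Let $z$ be a unit vector orthogonal to this subspace, and put $\lambda_i=\langle v_i,z\rangle$. Then $\lambda$ has $k$ vanishing coordinates, and $|\langle u,z\rangle|\le2\varepsilon$. Therefore
$$\Bigl|\sum\lambda_i\Bigr|\;\le\;2\varepsilon Lp\;=\;w\eta p\;\le\;w\sum|\lambda_i|.$$
Moreover $\lambda\neq0$ by (3.2). This proves the claim.

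There are $\binom Np\le(eK)^p$ subfamilies of size $p$. By Lemma 3.2 and (3.1), the probability that one of them has a space of dependencies which is not good is at most
$$(eK)^p\Bigl((6\eta)^p+|Y|\,(4K)^{-p}\Bigr)\;=\;(3e/10)^p+|Y|\,(e/4)^p.$$
This tends to zero, since $|Y|$ is bounded by a polynomial in $p$. ∎

## 4. Diagrams in three dimensions

For $k=2$ an avoiding sequence lies on the graph of a Lipschitz function. This gives a direct bound on its probability.

**Lemma 4.1.** *For all $p\ge2$ and $\varepsilon>0$,*
$$\varphi_2(p,\varepsilon)\;\le\;\Bigl(\frac{\pi}{(p-1)\,\varepsilon}\Bigr)^{p-1}.$$

*Proof:* Take $y=(0,0,1)$. Almost surely the line spanned by $v_i$ contains a unique vector
$$u_i=(\cos\psi_i,\;\sin\psi_i,\;t_i)\qquad\text{with }0\le\psi_i<\pi.$$
The $2p$ variables $\psi_i,t_i$ are independent. The height of a uniform point on the $2$-sphere is uniform in $[-1,1]$, so $t_i$ has density $\frac12(1+t^2)^{-3/2}\le\frac12$.

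If $t_i\ne t_j$, then $(u_i-u_j)/(t_i-t_j)$ lies in the span of $v_i$ and $v_j$. Its distance from $y$ is at most $|\psi_i-\psi_j|/|t_i-t_j|$. An $\varepsilon$-avoiding sequence therefore satisfies
$$|t_i-t_j|\;\le\;|\psi_i-\psi_j|/\varepsilon\qquad\text{for all }i,j.\tag{4.1}$$

Condition on the angles and renumber so that they increase. The gaps $g_i=\psi_{i+1}-\psi_i$ have sum at most $\pi$. Given $t_1,\dots,t_i$, condition (4.1) confines $t_{i+1}$ to an interval of length $2g_i/\varepsilon$, which has probability at most $g_i/\varepsilon$. So (4.1) has conditional probability at most $\prod_{i=1}^{p-1}(g_i/\varepsilon)$. Now apply the inequality of arithmetic and geometric means. ∎

*Proof of Theorem 1.1 (a):* Take $K=\lfloor\frac19(p/\log^2p)^{1/3}\rfloor$, and let $\varepsilon$ be as in Theorem 3.1. For large $p$,
$$\frac{\pi}{(p-1)\varepsilon}\;=\;\frac{40\pi K^2\log^2p}{p-1}\;\le\;\frac{40\pi}{729}\cdot\frac{p}{(p-1)K}\;\le\;\frac1{5K}.$$
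Lemma 4.1 gives $\varphi_2(p,\varepsilon)\le(5K)^{1-p}$. This is at most $(4K)^{-p}$, since $(5/4)^p\ge5K$. Theorem 3.1 now yields
$$h_2^*(d)\;\ge\;\frac{K}{3\log K}\;\ge\;c\,d^{1/3}(\log d)^{-5/3}.$$
∎

## 5. Measures of bounded density

We return to an arbitrary fixed $k\ge2$ and put
$$\gamma=k/200,\qquad\Lambda=p^{14\gamma},\qquad\rho=p^{-16\gamma},\qquad s=\lceil p^{1/3}\rceil.$$
Let $B$ be the unit ball of $\mathbf R^{k+1}$ and fix a unit vector $y$. In this section and the next, *avoiding* means $p^{-\gamma}$-avoiding for $y$.

**Theorem 5.1.** *Let $\mu$ be a probability measure on $B$ whose Lebesgue density is at most $\Lambda$. Then $s$ independent samples from $\mu$ are avoiding with probability $o(1)$, uniformly in $\mu$.*

The measure $\mu$ may be very far from uniform, and a plain count of the $k$-tuples whose span passes near $y$ need not have small variance. We count them with weights, which come from sampling inside a thin slab through $y$. Weighting tuples by the slabs that contain them, with lower cutoffs on the volumes of their faces, also occurs in Keller's proof [Ke].

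We write $\operatorname{vol}(x_1,\dots,x_t)$ for the $t$-dimensional volume of the parallelepiped spanned by $x_1,\dots,x_t$. It does not increase under orthogonal projections.

**Lemma 5.2.** *Let $x_1,\dots,x_k$ be independent samples from a distribution on $\mathbf R^k$ with density at most $A$. Then with probability at least $1/(2k+2)$,*
$$\operatorname{vol}(x_1,\dots,x_k)\;\ge\;\frac1{2^{k+1}(k+1)A}.$$

*Proof:* Draw one more sample $x_0$. Among the $k+1$ vectors choose $k$ that span the largest volume. By Cramer's rule, the remaining vector is a combination of these with coefficients in $[-1,1]$. By symmetry, $x_0$ lies in $\{\sum_{i=1}^k\alpha_ix_i:|\alpha_i|\le1\}$ with probability at least $1/(k+1)$. Hence
$$\frac1{k+1}\;\le\;\mathbf E\,\min\bigl\{1,\;2^kA\operatorname{vol}(x_1,\dots,x_k)\bigr\}.$$
The outcomes that violate the stated inequality contribute at most $1/(2k+2)$ to the right hand side. ∎

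**Construction 5.3.** *(A distribution on $k$-tuples)*
Let $\sigma$ be the uniform probability measure on the $k$-dimensional shell $\{\theta\in y^\perp:1\le\|\theta\|\le2\}$. For $\theta$ in the shell put
$$T_\theta:=\{x\in B:|\langle x,\theta\rangle|\le\rho\}\qquad\text{and}\qquad m(\theta):=\mu(T_\theta).$$
Since $k\ge2$, there is a constant $c_0>0$ such that $\sigma\{\theta:x\in T_\theta\}\ge2c_0\rho$ for every $x\in B$. Thus $\int m\,d\sigma\ge2c_0\rho$. The set $\Theta:=\{\theta:m(\theta)\ge c_0\rho\}$ therefore satisfies
$$Z\;:=\;\int_\Theta m\,d\sigma\;\ge\;c_0\rho.$$
Choose $\theta\in\Theta$ with density $m(\theta)/Z$ with respect to $\sigma$. Then choose $x_1,\dots,x_k$ independently from $\mu$ conditioned on $T_\theta$. Let $\nu$ be the distribution of $(x_1,\dots,x_k)$. ∎

For $1\le t\le k$, any $t$ of these vectors have the joint density
$$f_t(x_1,\dots,x_t)\;=\;\frac1Z\int_\Theta\mathbf 1[\,x_1,\dots,x_t\in T_\theta\,]\;m(\theta)^{1-t}\,d\sigma(\theta)$$
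with respect to $\mu^t$. This is at most $(c_0\rho)^{-t}\,\sigma\{\theta:x_1,\dots,x_t\in T_\theta\}$.

The conditions $|\langle x_i,\theta\rangle|\le\rho$ for $i\le t$ define a cylinder in $y^\perp$. Its base is a $t$-dimensional parallelepiped of volume $(2\rho)^t/\operatorname{vol}(y,x_1,\dots,x_t)$. Consequently
$$f_t(x_1,\dots,x_t)\;\le\;\frac{C}{\operatorname{vol}(y,x_1,\dots,x_t)}.\tag{5.1}$$
For $t=k$ we may also discard the condition on one vector $x_i$. This gives
$$f_k(x_1,\dots,x_k)\;\le\;\frac{C}{\rho\cdot\operatorname{vol}(y,x_1,\dots,\widehat{x_i},\dots,x_k)}.\tag{5.2}$$

Given a constant $C_0$, let $R$ be the set of $k$-tuples with the following three properties:

(i) the span of $x_1,\dots,x_k$ has distance at most $C_0\Lambda\rho$ from $y$;

(ii) $f_k(x_1,\dots,x_k)\le C_0\Lambda/\rho$;

(iii) $f_t\le C_0\Lambda^{4t/k}$ on every subtuple of length $t$, for $1\le t\le k/2$.

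**Lemma 5.4.** *For a suitable $C_0$ depending only on $k$, we have $\nu(R)\ge1/(2k+2)-o(1)$.*

*Proof:* We condition on $\theta\in\Theta$. Let $x_i'$ be the orthogonal projection of $x_i$ to the $k$-dimensional space $\theta^\perp$, which contains $y$. Then $\|x_i-x_i'\|\le\rho$ and $\|x_i'\|\le1$. The $x_i'$ are independent, and their common density is at most $2\rho\Lambda/m(\theta)\le C\Lambda$.

By Lemma 5.2, with probability at least $1/(2k+2)$ we have
$$V:=\operatorname{vol}(x_1',\dots,x_k')\ge c/\Lambda.$$
Suppose that this happens, and write $y=\sum\alpha_ix_i'$. Cramer's rule gives
$$|\alpha_i|\cdot V\;=\;\operatorname{vol}(y,x_1',\dots,\widehat{x_i'},\dots,x_k')\;\le\;1.\tag{5.3}$$
So $|\alpha_i|\le C\Lambda$ for all $i$, and $\|y-\sum\alpha_ix_i\|\le C\Lambda\rho$. This is (i).

Since $\|y\|=1$, some $|\alpha_i|$ is at least $1/k$. For this index the volume in (5.3) is at least $c/(k\Lambda)$. The same lower bound holds before projection, so (5.2) gives (ii).

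It remains to show that (iii) fails with probability $o(1)$. Put $\xi=\Lambda^{-4/k}$. The span of $y$ and of at most $k/2-1$ of the projected vectors has codimension at least $k/2$ in $\theta^\perp$. A further projected vector lies within distance $\xi$ of this span with probability at most
$$C\Lambda\,\xi^{k/2}\;=\;C/\Lambda\;=\;o(1).$$
The number of such events depends only on $k$. If none of them occurs, then each subtuple of length $t\le k/2$ spans, together with $y$, a volume of at least $\xi^t$. Now (5.1) gives (iii). ∎

*Proof of Theorem 5.1:* Let $x_1,\dots,x_s$ be independent samples from $\mu$. The function $g=f_k\cdot\mathbf 1_R$ is symmetric, and we put
$$U\;:=\;\sum_{|J|=k}g(x_J),$$
where $J$ runs over the $k$-subsets of $\{1,\dots,s\}$. For large $p$ we have $C_0\Lambda\rho=C_0p^{-2\gamma}\le p^{-\gamma}$. So (i) shows that $U=0$ whenever the sample is avoiding. By Lemma 5.4,
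$$\mathbf EU=\binom sk\,\nu(R)\;\ge\;c\,s^k.$$

Let $g_t$ be obtained from $g$ by integrating $k-t$ of the variables against $\mu$. Terms of $U$ with disjoint index sets are independent. If $|J\cap J'|=t\ge1$, then
$$\mathbf E\,g(x_J)g(x_{J'})\;=\;\int g_t^2\,d\mu^t\;\le\;\sup g_t,$$
because $\int g_t\,d\mu^t=\nu(R)\le1$.

For $t\le k/2$ we have $g_t\le f_t$, and $g_t$ vanishes wherever the bound in (iii) fails. Hence $\sup g_t\le C_0\Lambda^{4t/k}$. For $t>k/2$ we use (ii), which gives $\sup g_t\le C_0\Lambda/\rho$. There are at most $Cs^{2k-t}$ pairs with $|J\cap J'|=t$. Chebyshev's inequality now yields
$$\Pr[U=0]\;\le\;\frac{\operatorname{Var}U}{(\mathbf EU)^2}\;\le\;C\sum_{1\le t\le k/2}\Bigl(\frac{\Lambda^{4/k}}{s}\Bigr)^t\;+\;\frac{C\Lambda}{\rho\,s^{k/2}}.$$
Here $\Lambda^{4/k}=p^{7/25}$ and $s\ge p^{1/3}$, while $\Lambda/\rho=p^{3k/20}$ and $s^{k/2}\ge p^{k/6}$. Both terms tend to zero. ∎

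## 6. Entropy

Theorem 5.1 gives only a probability $o(1)$, but it applies to a large class of measures. This is enough for the large deviation bound that we need.

**Theorem 6.1.** *For all large $p$ we have $\varphi_k(p,\,p^{-\gamma})\le p^{-\gamma p}$.*

The idea is to condition on the avoiding event and then to reveal some of the vectors, until the next few become almost independent. This device is standard in entropy proofs of finite de Finetti theorems; see [GK]. We write $D(\cdot\,\|\,\cdot)$ for relative entropy, and we use its nonnegativity, convexity and chain rule [CT].

*Proof:* Let $Q$ be the uniform probability measure on $B$, and let $F\subseteq B^p$ be the set of avoiding sequences. Suppose that $Q^p(F)>p^{-\gamma p}$ for arbitrarily large $p$. Let $(x_1,\dots,x_p)$ have the distribution $Q^p$ conditioned on $F$. This distribution is exchangeable, and its relative entropy with respect to $Q^p$ is $-\log Q^p(F)<\gamma p\log p$. Define
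$$\Delta_i\;:=\;\mathbf E\;D\bigl(\,\text{law of }x_i\text{ given }x_1,\dots,x_{i-1}\;\big\|\;Q\,\bigr).$$
By convexity, forgetting $x_1$ in the definition of $\Delta_{i+1}$ cannot increase its value. By exchangeability the result is $\Delta_i$. Together with the chain rule this gives
$$0\le\Delta_1\le\dots\le\Delta_p\qquad\text{and}\qquad\Delta_1+\dots+\Delta_p\le\gamma p\log p.$$
In particular $\Delta_i\le2\gamma\log p$ for $i\le p/2$.

Put $n=3s$. The interval $[1,p/2]$ contains $\lfloor p/2n\rfloor$ disjoint blocks of $n$ consecutive integers. One of these blocks, say $\{l+1,\dots,l+n\}$, satisfies
$$\Delta_{l+n}-\Delta_{l+1}\;\le\;Cn\,(\log p)/p.$$
Let $X=(x_1,\dots,x_l)$, and let $P_X$ be the conditional law of $(x_{l+1},\dots,x_{l+n})$ given $X$. All $n$ marginals of $P_X$ are equal to one measure $\mu_X$. Therefore
$$D(P_X\|Q^n)=D(P_X\|\mu_X^n)+n\,D(\mu_X\|Q).$$
We have $\mathbf E\,D(\mu_X\|Q)=\Delta_{l+1}\le2\gamma\log p$. Taking expectations in the preceding identity, we also get
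$$\mathbf E\,D(P_X\|\mu_X^n)\;=\;\sum_{i=1}^n(\Delta_{l+i}-\Delta_{l+1})\;\le\;\frac{Cn^2\log p}{p}\;=\;o(1).$$

Subsequences of avoiding sequences are avoiding, so $P_X$ is almost surely concentrated on avoiding sequences. By two applications of Markov's inequality, we can fix such a value of $X$ for which $P=P_X$ and $\mu=\mu_X$ satisfy
$$D(\mu\|Q)\le6\gamma\log p\qquad\text{and}\qquad D(P\|\mu^n)=o(1).$$
An event of $P$-probability one has $\mu^n$-probability at least $\exp(-D(P\|\mu^n))$, by Jensen's inequality. Hence
$$\mu^n\{\text{avoiding sequences}\}\;=\;1-o(1).\tag{6.1}$$

Let $\phi$ be the density of $\mu$ with respect to $Q$, and put $E=\{\phi\le p^{13\gamma}\}$. The negative part of $\log\phi$ has $\mu$-integral at most one, since $t\log(1/t)\le1$. So
$$\mu(B\setminus E)\;\le\;\frac{6\gamma\log p+1}{13\gamma\log p}\;\le\;\frac12$$
for large $p$. The conditional measure $\mu(\,\cdot\mid E)$ has Lebesgue density at most $Cp^{13\gamma}\le\Lambda$.

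With probability $1-o(1)$, at least $s$ of the $n=3s$ independent samples from $\mu$ fall into $E$. Given which ones do, they are independent samples from $\mu(\,\cdot\mid E)$. By Theorem 5.1 they are avoiding with probability $o(1)$. This contradicts (6.1). ∎

*Proof of Theorem 1.1 (b):* Take $K=\lfloor p^{k/450}\rfloor$. For large $p$ we have
$$\varepsilon=\frac1{40K^2\log^2p}\;\ge\;p^{-\gamma}\qquad\text{and}\qquad p^{-\gamma}\le\frac1{4K}.$$
Thus Theorem 6.1 implies (3.1). Theorem 3.1 gives $h_k^*(d)\ge K/(3\log K)$, and this exceeds $d^{k/500}$ for large $d$. ∎

**Corollary 6.2.** *If $p(d)-d\to\infty$, then $HD_d(p(d),d+1)$ grows faster than every power of $d$.*

*Proof:* Adding one new convex set to a family with the $(p,q)$-property gives a family with the $(p+1,q)$-property. So $HD_d(p,q)$ is non-decreasing in $p$, and Theorem 1.1 (b) applies for every fixed $k$. ∎

## 7. Upper bounds

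Up to the value of the constant, the exponent in Theorem 1.1 (b) is best possible for fractional piercing. The argument is the fractional step of the Alon–Kleitman method [AK, KST], arranged so that it loses little when $p$ is close to $d$.

*Proof of Theorem 1.1 (c):* Let $\mathcal F$ have the $(p,d+1)$-property, where $p=d+1+k$. Choose a point in the intersection of each intersecting subfamily. Replace each member by the convex hull of the chosen points that it contains, keeping the members as separately indexed sets. This preserves the intersection pattern and hence $\tau^*$. So we may assume that all members are compact.

By linear programming duality, there is a probability distribution on $\mathcal F$ under which every point is covered with probability at most $\beta=1/\tau^*(\mathcal F)$. In particular each member has probability at most $\beta$. Draw $C_1,\dots,C_p$ independently from this distribution. Some member is drawn twice with probability at most $\binom p2\beta$.

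If no member is drawn twice, then $d+1$ of the $C_i$ meet. The lexicographic minimum of their intersection is also the lexicographic minimum of the intersection of some $d$ of them [Ma2, Lemma 8.1.2]. So there are a $d$-set $T$ of indices and an index $i\notin T$ such that $\bigcap_{j\in T}C_j$ is nonempty and its lexicographic minimum lies in $C_i$. For fixed $i$ and $T$ this has probability at most $\beta$. There are $p\binom{p-1}{d}=p\binom{p-1}{k}$ such pairs. Hence
$$1\;\le\;\Bigl(\binom p2+p\binom{p-1}k\Bigr)\beta\;\le\;2p^{k+1}\beta.$$
∎

**Corollary 7.1.** *For fixed $k\ge2$ and large $d$, the largest piercing number of a family of slabs in $\mathbf R^d$ with the $(d+1+k,\,d+1)$-property lies between $d^{k/500}$ and $O(d^{k+2}\log d)$.*

*Proof:* The lower bound was proved with slabs. Slabs are intersections of two halfspaces, so they have VC-dimension $O(d)$. In VC-dimension $v$ there are $\varepsilon$-nets of size $O((v/\varepsilon)\log(v/\varepsilon))$ [HW]. Apply this to a normalized optimal fractional piercing, with $\varepsilon=1/\tau^*$, and use Theorem 1.1 (c). ∎

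For arbitrary convex sets this argument requires weak $\varepsilon$-nets [ABFK], and the resulting bound on $h_k(d)$ is not polynomial in $d$.

Our method does not reach $k=1$. In that case the Gale diagram is planar, and
$$\varphi_1(p,\varepsilon)=\Bigl(1-\frac2\pi\arcsin\varepsilon\Bigr)^p,$$
which is far too large for (3.1). The piercing numbers are thus bounded for $p-q=0$ and unbounded for each fixed $p-q\ge2$. The one remaining case is the analogue of the planar $(4,3)$-problem.

**Problem 7.2.** *Is $HD_d(d+2,d+1)$ bounded independently of $d$?*
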